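\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newenvironment{proofclaim}{\noindent{\it Proof of Claim.}}{\hfill$\diamond$\medskip}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}

\begin{document}
\title{The Hunters and Rabbit game is PSPACE-complete\\ on interval graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \textsc{Hunters and Rabbit} game, an invisible rabbit crosses one edge of a graph $G$ per round, and $k$ hunters try to hit it by shooting at $k$ vertices per round. The least $k$ that guarantees a hit is the hunter number $h(G)$. Dissaux, Fioravantes, Gahlawat and Nisse showed that its monotone version $mh(G)$ is computable in polynomial time on interval graphs and on cographs, and asked whether the same holds for $h(G)$. On an interval graph with clique number $\omega$, the only possible values of $h$ are $\omega-1$ and $\omega$.

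We prove that deciding between these two values is \PSPACE-complete, even for interval graphs of bounded modular-width. So is deciding whether recontamination helps in an interval graph, and optimal strategies in these graphs may need $2^{\Omega(\sqrt n)}$ rounds. We then prove that computing $h$ is \NP-hard on cographs. These results lead to a dichotomy for $H$-free graphs: $h$ is computable in polynomial time if $H$ is an induced subgraph of $P_3$ or of its complement, and is \NP-hard for every other $H$. Finally, we answer another question of the same authors by giving cubic kernels for $h$ and $mh$ parameterised by the vertex cover number.
\end{abstract}

\section{Introduction}

A rabbit hides at a vertex of a graph $G$. In each round of the \textsc{Hunters and Rabbit} game, $k$ hunters shoot at $k$ vertices of their choice. If they miss, the rabbit has to jump to an adjacent vertex, and the hunters learn nothing about its position. The \emph{hunter number} $h(G)$ is the least $k$ for which some finite sequence of shots hits every rabbit. Britnell and Wildon~\cite{BW} and Haslegrave~\cite{Has} characterised the graphs in which one hunter is enough. Abramovskaya, Fomin, Golovach and Pilipczuk~\cite{AFGP} introduced the parameter, determined it for grids and raised the question of its complexity. Hypercubes were treated in~\cite{BG}.

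The complexity in general graphs was settled recently. Ben-Ameur, Gahlawat and Maddaloni~\cite{BGM} proved \NP-hardness. So did Althoetmar, Schade and Sch\"urenberg~\cite{ASS}, who also found graphs in which optimal strategies have superpolynomial length. Ben-Ameur and Maddaloni~\cite{BM} then showed that deciding whether $h(G)\le k$ is \PSPACE-complete, even in bipartite graphs. Their reduction writes the transitions of a family of automata into the edges of the graph. It leaves open whether the problem becomes tractable when the graph has a simple structure. We show that it does not, for two of the simplest classes on which the game has been studied.

\medskip
\noindent{\bf Monotonicity in graph searching.}
Against an arbitrarily fast invisible fugitive, searchers gain nothing by letting a cleared vertex be recontaminated~\cite{LP,BS}. This is why classical search numbers are tied to the pathwidth $pw(G)$ and can be computed along graph decompositions. Dissaux, Fioravantes, Gahlawat and Nisse~\cite{DFGN} brought this approach to the present game. They defined the monotone hunter number $mh(G)$, proved that it equals $pw(G)$ or $pw(G)+1$, and computed it in polynomial time on split graphs, interval graphs, cographs and trees. They computed $h$ on split graphs, and left the other three classes open. They also gave exponential kernels parameterised by the vertex cover number $vc(G)$, and asked for polynomial ones.

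Interval graphs look particularly favourable. Shooting the maximal cliques from left to right wins with $\omega(G)$ hunters, and a maximum clique alone requires $\omega(G)-1$ hunters. The only question is whether one hunter can be saved. For monotone strategies, this is possible exactly when every maximum clique contains a simplicial vertex~\cite{DFGN}.

\medskip
\noindent{\bf Our contribution.}
Section~\ref{sec:prelim} describes the game in a form that is symmetric in time. Section~\ref{sec:exchange} proves that an auxiliary problem on small integers is \PSPACE-hard. In Section~\ref{sec:interval}, we prove our main result: deciding whether $h(G)=\omega(G)-1$ is \PSPACE-complete for interval graphs of modular-width at most $11$ (Theorem~\ref{thm:interval}). The computation is encoded in the sizes of some cliques, and the key step is a gadget that forces the hunters to guard many parts of the line at the same time. The gadget also yields interval graphs on $n$ vertices in which saving one hunter takes $2^{\Omega(\sqrt n)}$ rounds. In Section~\ref{sec:classes}, we show that computing $h$ is \NP-hard on cographs (Theorem~\ref{thm:cographs}), and we classify the problem on $H$-free graphs, for every $H$, as polynomial or \NP-hard (Theorem~\ref{thm:dichotomy}). Section~\ref{sec:kernel} gives kernels with $O(vc(G)^3)$ vertices (Theorem~\ref{thm:kernel}). This answers the questions of~\cite{DFGN} on interval graphs, cographs and polynomial kernels. Some remaining problems are listed in Section~\ref{sec:future}.

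\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices with a neighbour in $X$; this set may intersect $X$. Two disjoint sets are \emph{joined} if all the edges between them are present. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. We write $[a,b]$ for an interval of integers.

\paragraph{\textsc{Hunters and Rabbit} game.}
A \emph{strategy} for $k$ hunters is a sequence $(S_1,\dots,S_\ell)$ of sets of at most $k$ vertices. Its sets of \emph{survivors} are $R_1=V(G)\setminus S_1$ and $R_{t+1}=N(R_t)\setminus S_{t+1}$. Thus $R_t$ is the set of possible positions of the rabbit just after the shots of round $t$. The strategy is \emph{winning} if $R_\ell=\emptyset$. A winning strategy is \emph{monotone} if no vertex that is shot in some round is a survivor in a later round. By~\cite[Section~3.1]{DFGN}, this is equivalent to the original definition. The numbers $h(G)$ and $mh(G)$ are the least $k$ admitting a winning strategy and a monotone winning strategy, respectively.

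Neither parameter increases when passing to a connected subgraph~\cite{AFGP,DFGN}, and $h(G)$ is at least the minimum degree of $G$~\cite{BG}. Deciding whether $h(G)\le k$ is in \PSPACE~\cite{BM}. The number $k$ is always part of the input.

A winning strategy played backwards is still winning, a fact used in~\cite{BGM}. The next definition makes this symmetry explicit.

\begin{definition}
A \emph{$k$-run} of $G$ declares each vertex \emph{red}, \emph{blue} or \emph{shot} in each round of a finite interval of integers, in such a way that:
\begin{itemize}
\item at most $k$ vertices are shot in each round;
\item no vertex that is red in round $t$ is adjacent to a vertex that is blue in round $t+1$;
\item no vertex is blue in the first round, and no vertex is red in the last round.
\end{itemize}
In a given round, a set of vertices is \emph{hot} if it has no blue vertex, and \emph{cold} if it has no red vertex.
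\end{definition}

\begin{lemma}\label{lem:run}
A graph has a winning strategy for $k$ hunters with $\ell$ rounds if and only if it has a $k$-run with $\ell$ rounds.
\end{lemma}
\begin{proof}
Given a strategy, colour the survivors red and the other unshot vertices blue. Given a run, play its sets of shot vertices. By induction every survivor is red, so the strategy wins.
\end{proof}

The \emph{reversal} of a run is obtained by reversing time and exchanging red and blue. It is again a run. If $Y$ is hot in round $\alpha$ and cold in round $\beta\ge\alpha$, then restricting the run to $Y$ and $[\alpha,\beta]$ gives a run of $G[Y]$. We call $[\alpha,\beta]$ a \emph{window} of $Y$ if, within this interval, $Y$ is hot only in round $\alpha$ and cold only in round $\beta>\alpha$. A set is both hot and cold only when it is entirely shot. Hence, if $|Y|>k$, there is a window of $Y$ between any round where $Y$ is hot and any later round where it is cold.

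\begin{lemma}\label{lem:clique}
Let $[\alpha,\beta]$ be a window of a clique $K$ of size $k+1$ in a $k$-run. Then $k$ vertices of $K$ are shot in rounds $\alpha$ and $\beta$, and $k-1$ vertices of $K$ are shot in each round in between. The vertex of $K$ that is not shot in round $\alpha$ is blue in round $\alpha+1$.
\end{lemma}
\begin{proof}
For $\alpha\le t<\beta$, the clique has a red vertex in round $t$ and a blue vertex in round $t+1$. Any two such vertices are non-adjacent, hence equal. So each of them is unique, and the statements follow.
\end{proof}

\section{An exchange problem}\label{sec:exchange}

An instance of \textsc{Exchange} is a set of \emph{cells}, partitioned into \emph{sources} and \emph{stores}. Each cell $c$ has a positive integer \emph{value} $v(c)$, written in unary, and the total value of the stores exceeds that of the sources. A \emph{load function} $\mu$ gives each cell a load in $\{0,1,2\}$. Initially, sources have load $2$ and stores have load $0$. A \emph{step} may replace $\mu$ by $\mu'$ if:
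\begin{itemize}
\item[(E1)] $\sum_c v(c)\mu'(c)=\sum_c v(c)\mu(c)$;
\item[(E2)] $\mu'(c)\ge\mu(c)-1$ for every cell $c$;
\item[(E3)] at most two cells $c$ satisfy $\mu(c)\le 1\le\mu'(c)$.
\end{itemize}
The instance is positive if one can reach a load function in which every source has load at most $1$.

This is a relative of the subset sum reconfiguration problem, which Cardinal, Demaine, Eppstein, Hearn and Winslow~\cite{CDEHW} proved strongly \PSPACE-complete. As they do, we encode local moves by numbers of polynomial size. Here, however, the cells of load $1$ allow additional moves. We make these harmless by storing every bit with some redundancy.

\begin{lemma}\label{lem:exchange}
\textsc{Exchange} is \PSPACE-hard.
\end{lemma}
\begin{proof}
We reduce from the following problem, which is \PSPACE-complete by Hearn and Demaine~\cite{HD}. In a multigraph of maximum degree $3$ with edge weights $1$ and $2$, call an orientation legal if each vertex has incoming weight at least $2$. Given a legal orientation and an edge $y^*$, can $y^*$ be reversed by reversing one edge at a time through legal orientations?

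View the edges as Boolean variables, all initially $0$. A \emph{rule} is a pair $(y,\sigma)$, where $y$ is an edge and $\sigma$ is an assignment of the at most four other edges meeting $y$, such that both orientations of $y$ satisfy the constraints at its ends. The rule may flip $y$ whenever the current assignment extends $\sigma$. The question is whether $y^*$ can become $1$.

\paragraph{Construction.}
A partial map $q$ from the variables to $[1,99]$ is a \emph{pointer} if it is empty, or if there is a rule $(y,\sigma)$ such that $\operatorname{dom}q\subseteq\operatorname{dom}\sigma\cup\{y\}$ and, for each $x\in\operatorname{dom}\sigma$:
\begin{itemize}
\item if $q(x)$ is defined, then $q(x)\le20$ when $\sigma(x)=0$, and $q(x)\ge80$ when $\sigma(x)=1$;
\item if $q(y)$ is defined, then $q(x)$ is defined and belongs to $\{20,80\}$.
\end{itemize}
Each rule gives a bounded number of pointers. Create a \emph{token} $\langle q\rangle$ for each pointer, and tokens $\langle x,j,0\rangle$ and $\langle x,j,1\rangle$ for each variable $x$ and each $j\in[1,100]$. Take distinct unit vectors $\mathbf g$, $\mathbf a_{x,j}$ for $j\in[1,100]$, and $\mathbf d_{x,j}$ for $j\in[1,99]$. Put $\mathbf d_{x,0}=\mathbf d_{x,100}=0$ and
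\[
\varphi\langle x,j,0\rangle=\mathbf a_{x,j},\qquad
\varphi\langle x,j,1\rangle=\mathbf a_{x,j}+\mathbf d_{x,j}-\mathbf d_{x,j-1},\qquad
\varphi\langle q\rangle=\mathbf g-\sum_{x\in\operatorname{dom}q}\mathbf d_{x,q(x)}.
\]

Let $n$ be the number of tokens. An integer vector $\Delta$ indexed by the tokens is \emph{short} if $\|\Delta\|_1\le8$. There are at most $(2n+1)^8$ short vectors. Choose a linear form $\lambda$, with coefficients in $[0,(2n+1)^8]$, that vanishes on no non-zero vector $\sum_\tau\Delta_\tau\varphi(\tau)$ with $\Delta$ short. This can be done one coefficient at a time, since each such vector forbids at most one value for the coefficient of its last non-zero coordinate. Let $\Lambda=1+\max_\tau|\lambda(\varphi(\tau))|$ and $v(\tau)=10\Lambda+\lambda(\varphi(\tau))$. These values are polynomially bounded and lie between $9\Lambda$ and $11\Lambda$. For short $\Delta$, the equality $\sum\Delta_\tau v(\tau)=0$ forces $\sum\Delta_\tau=0$. By the choice of $\lambda$,
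\begin{equation}\label{eq:hash}
\sum_\tau\Delta_\tau v(\tau)=0\quad\Longrightarrow\quad\sum_\tau\Delta_\tau\varphi(\tau)=0\qquad\text{for every short }\Delta.
\end{equation}

Create a source for $\langle\emptyset\rangle$ and for each token $\langle x,j,0\rangle$. Create a store for each token except $\tau^*=\langle y^*,60,0\rangle$. Each cell has the value of its token. At least two tokens have no source, so the stores have the larger total value.

\begin{claim}
If $y^*$ can become $1$, then the instance is positive.
\end{claim}
\begin{proofclaim}
Suppose that at most two cells of load $2$ have the same total value as at most two cells of load $0$. Then we can swap their loads in two steps, giving all of them load $1$ in between. First swap each source, except that of $\tau^*$, with the store of the same token.

Consider a map $\ell$ from the variables to $[0,100]$ whose restriction $q_\ell$ to $\{x:0<\ell(x)<100\}$ is a pointer. Let $\Theta(\ell)$ consist of $\langle q_\ell\rangle$, the tokens $\langle x,j,1\rangle$ with $j\le\ell(x)$, and the tokens $\langle x,j,0\rangle$ with $j>\ell(x)$. The sum of $\varphi$ over $\Theta(\ell)$ is $\mathbf g+\sum\mathbf a_{x,j}$, whatever $\ell$ is. If two such maps differ by one at a single variable, their sets differ by replacing two tokens with two others of the same total value. This is a swap.

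The loaded tokens now form $\Theta(0)$. Follow a shortest sequence of flips that sets $y^*$ to $1$, representing the bits $0$ and $1$ by $\ell(x)=0$ and $\ell(x)=100$. To apply a rule $(y,\sigma)$, move $\ell(x)$ one unit at a time from $0$ to $20$, or from $100$ to $80$, for each $x\in\operatorname{dom}\sigma$. Then move $\ell(y)$ to the opposite end, and move the others back. The token $\tau^*$ is removed during the last flip and is never needed again. At the end, all sources have load $0$.
\end{proofclaim}

\begin{claim}
If the instance is positive, then $y^*$ can become $1$.
\end{claim}
\begin{proofclaim}
By (E3), the increases of the loads in one step add up to at most $4$. By (E1), the decreases add up to at most $\lfloor4\cdot11/9\rfloor=4$. A cell that has load $1$ after a step either had load $2$ before it or is counted in (E3). So at most six cells have load $1$ at any time.

Let $m(\tau)$ be the total load of the cells of $\tau$. By~\eqref{eq:hash}, we always have $\sum m(\tau)\varphi(\tau)=2\mathbf g+2\sum\mathbf a_{x,j}$. The coordinate $\mathbf g$ shows that the pointers carry two units of load, say on $q$ and $q'$, possibly with $q=q'$. The coordinates $\mathbf a_{x,j}$ show that $z_{x,j}=m\langle x,j,1\rangle/2$ belongs to $\{0,\frac12,1\}$. At most six of these numbers equal $\frac12$. The coordinates $\mathbf d_{x,j}$ give
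\[
z_{x,j}-z_{x,j+1}=\tfrac12\,\mathbf 1_{q(x)=j}+\tfrac12\,\mathbf 1_{q'(x)=j}.
\]
In particular, $z_{x,j}$ is non-increasing in $j$. Put $\ell(x)=\sum_jz_{x,j}$. If $q(x)=j$, then $z_{x,i}\ge\frac12$ for $i\le j$ and $z_{x,i}\le\frac12$ for $i>j$, so $|\ell(x)-j|\le3$. If $q(x)$ is undefined, then $z_{x,1}-z_{x,100}\le\frac12$, so $\ell(x)\le3$ or $\ell(x)\ge97$.

Decode $x$ as $1$ if $\ell(x)>50$, and as $0$ otherwise. A step changes each $\ell(x)$ by at most $2$. If it changes the decoded value of $y$, then before the step we have $48\le\ell(y)\le52$, and so $q(y)\in[45,55]$. A pointer has at most one such variable, and it must come from a rule $(y,\sigma)$. Each $x\in\operatorname{dom}\sigma$ then has $q(x)=20$ or $q(x)=80$, according to $\sigma(x)$, and is decoded as $\sigma(x)$. Thus the decoded assignment changes only by applications of rules.

At the end, $m(\tau^*)\le1$. Hence $z_{y^*,60}\ge\frac12$ and $\ell(y^*)\ge57$, so $y^*$ is decoded as $1$.
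\end{proofclaim}

The construction takes polynomial time, and the two claims prove the lemma.
\end{proof}

\section{Hunter number of interval graphs}\label{sec:interval}

This section proves our main result.

\begin{theorem}\label{thm:interval}
Given an interval graph $G$, it is \PSPACE-complete to decide whether $h(G)=\omega(G)-1$, and to decide whether $h(G)<mh(G)$. Both statements hold even for interval graphs of modular-width at most $11$.
\end{theorem}
\begin{proof}
Both problems are in \PSPACE. From an instance of \textsc{Exchange}, Section~\ref{ssec:construction} builds in polynomial time an interval graph $G$ of modular-width at most $11$ with $mh(G)=\omega(G)$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, $\omega(G)-1$ hunters win if and only if the instance is positive. We conclude with Lemma~\ref{lem:exchange}.
\end{proof}

\subsection{Forcing the hunters to guard a second front}

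The next lemma describes a gadget placed around a set $I$. It forces the hunters to clear $I$ twice. During one of these two periods, they must also stop the rabbit from travelling between two cliques $L$ and $T$. We are free to choose what lies between these cliques.

\begin{lemma}\label{lem:level}
Let $k\ge3$. Consider a $k$-run of a graph with pairwise disjoint vertex sets $I$, $L$, $T$, $\{w\}$ and $\{u\}$ such that:
\begin{itemize}
\item $L$ is a clique of size $k$ and $T$ is a clique of size $k+1$;
\item $|I|>k$, and each vertex of $I$ has at least two neighbours in $I$;
\item $w$ is joined to $I\cup L$, and $u$ is joined to $L$.
\end{itemize}
Then there are two disjoint intervals of rounds, each starting with $I$ hot and ending with $I$ cold, during which $w$ is always shot. For at least one of these intervals, one of $L$ and $T$ has a red vertex in each of its rounds, and the other has a blue vertex in each of its rounds.
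\end{lemma}
\begin{proof}
Let $Y=I\cup L$ and $Y^+=Y\cup\{w\}$. Fix a window $[\alpha,\beta]$ of $Y^+$ and consider only its rounds. Note that $t<\beta$ whenever $I$ is hot in round $t$. We make two observations.
\begin{itemize}
\item[(a)] \emph{If $Y$ is hot in round $t$, then at least two vertices of $Y$ are shot in round $t$.} Otherwise every vertex of $Y^+$ has a red neighbour, and $Y^+$ is hot in round $t+1$.
\item[(b)] \emph{If $w$ is red in round $t$, then $Y$ is cold in round $t$ and hot in round $t+1$. If $w$ is blue in round $t$, then $Y$ is hot in round $t$.} In the first case, $Y$ is hot in round $t+1$ because it is joined to $w$. As $Y^+$ is not hot then, $w$ is blue in round $t+1$, so $Y$ is cold in round $t$. The second statement follows by reversal.
\end{itemize}

By (b), $w$ is not red in round $\alpha$, so it is shot. Thus $L$ is not entirely shot in round $\alpha$ and has a red vertex. Let $q>\alpha$ be the first round in which $L$ is cold. Neither $w$ nor $u$ is blue during $[\alpha+1,q]$, as both are joined to $L$. By (b), $w$ is not red before round $q$. Hence $w$ is shot throughout $[\alpha,q-1]$.

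\begin{claim}
The vertex $w$ is red in round $q$.
\end{claim}
\begin{proofclaim}
Otherwise $w$ is shot in round $q$, and the clique $L\cup\{w\}$ has a window $[a,q]$ with $a\ge\alpha$. By Lemma~\ref{lem:clique}, $u$ is shot neither in round $a$ nor in round $q$, and some vertex of $L$ is blue in round $a+1$. So $u$ is blue in round $a$, which forces $a=\alpha$. Also, $u$ is red in round $q$. By Lemma~\ref{lem:clique} again, at most one vertex of $I$ is shot in each round of $[\alpha,q]$, so by induction $I$ is hot in all these rounds. In round $q$, every vertex of $I\cup\{w\}$ therefore has a red neighbour in $I$, and every vertex of $L$ has the red neighbour $u$. Thus $Y^+$ is hot in round $q+1$, a contradiction.
\end{proofclaim}

By (b), $Y$ is cold in round $q$ and hot in round $q+1$. The clique $L$ has a red vertex in round $q-1$, so it has at most one blue vertex in round $q$. At least $k-1$ of its vertices are then shot, and all vertices of $I$ but at most one are blue in round $q$. It follows that $I$ is cold in round $q-1$. Our first interval is $[\alpha,q-1]$, and $L$ has a red vertex throughout it.

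Let $q'$ be the last round in which $L$ is hot, so that $q'\ge q+1$. By reversal, $[q'+1,\beta]$ is a suitable second interval, and $L$ has a blue vertex throughout it.

It remains to show that $T$ has a blue vertex throughout the first interval or a red vertex throughout the second. Otherwise $T$ is hot in some round and cold in a later one, so it has a window starting in some round $t$. By Lemma~\ref{lem:clique}, $w$ is not shot in round $t$. By (b), $Y$ is hot in round $t$ or $t+1$. In both rounds at most one vertex outside $T$ is shot, contradicting (a).
\end{proof}

\subsection{The construction}\label{ssec:construction}

Fix an instance of \textsc{Exchange} with $s$ cells. Put
\[
\nu=\sum_c v(c),\qquad \theta=2\sum_{\text{stores }c}v(c)-2\sum_{\text{sources }c}v(c),
\]
\[
\eta=3s+4,\qquad M=(s+3)\eta,\qquad b=M(\nu+\theta)+(s+2)\eta+1 .
\]
A \emph{chain} $(Y_1,\dots,Y_r)$ is the graph formed by disjoint cliques $Y_1,\dots,Y_r$, called \emph{blocks}, in which consecutive blocks are joined. We define $m=s+2$ disjoint graphs $P^1,\dots,P^m$, called \emph{corridors}. Each has two non-adjacent distinguished vertices $u$ and $u'$. All blocks named $W$, $W'$ or $W''$ have $b+4$ vertices.
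\begin{itemize}
\item $P^1$ is a path on five vertices with ends $u$ and $u'$.
\item $P^2$ is a chain $(\{u\},W,A_0,W'',W',\{u'\})$ with $|A_0|=M\theta+s\eta$.
\item Each remaining corridor represents one cell $c$, and has blocks of sizes $|A|=|A'|=Mv(c)$ and $|X|=Mv(c)+\eta$. For a source, it is the chain $(\{u\},W,A,X,A',W',\{u'\})$. For a store, it is the chain $(W,A,X,A',W')$, where $u$ is a vertex of $A$ and $u'$ is a vertex of $A'$.
\end{itemize}
We write $u_i$ and $u_i'$ for the distinguished vertices of $P^i$.

Let $G_0$ be a chain $(D,C,D')$, where $|D|=|D'|=b+1$ and $|C|$ is the total number of vertices of the corridors. Put $k_i=|C|+b+i$. For $i\in[1,m]$, build $G_i$ from the disjoint union of $G_{i-1}$ and $P^i$ by adding a vertex $w_i$ and two cliques $L_i$ and $L_i'$ of size $k_i$. Join $w_i$ to $V(G_{i-1})\cup L_i$, join $u_i$ to $L_i$, and join $u_i'$ to $L_i'$. Let $T_i=L_i'\cup\{u_i'\}$. For a source, $G_i$ looks as follows, where each dash is a join:
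\[
G_{i-1}-w_i-L_i-\underbrace{u_i-W-A-X-A'-W'-u_i'}_{P^i}-L_i' .
\]
Finally, let $G=G_m$ and $k=k_m$. As the values are given in unary, $G$ has polynomial size.

List the maximal cliques of $G_i$ in this order: those of $G_{i-1}$ with $w_i$ added, then $L_i\cup\{w_i\}$, then $L_i\cup\{u_i\}$, then the unions of two consecutive blocks of $P^i$, and then $T_i$. By induction, the cliques containing any given vertex are consecutive. So $G_i$ is an interval graph, and $\omega(G_i)=k_i+1$. The maximum clique $L_m\cup\{w_m\}$ has no simplicial vertex, so $mh(G)=\omega(G)=k+1$ by~\cite{DFGN}. Moreover, $G_i$ is obtained from a graph on at most $11$ vertices by substituting $G_{i-1}$ for one vertex and cliques for the others. Hence $G$ has modular-width at most $11$.

\paragraph{Remark.}
The load of a cell will be the number of cold blocks among $A$ and $X$. Lemma~\ref{lem:level} lets the hunters choose the direction in which each corridor is guarded, so the corridors of the cells are made symmetric. The corridor $P^2$ fixes the direction of time, and frees some hunters for one final round. The corridor $P^1$ provides a margin of one round at each end of the simulation.

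\subsection{From exchanges to a winning strategy}

\begin{lemma}\label{lem:upper}
If the instance of \textsc{Exchange} is positive, then $h(G)\le k$.
\end{lemma}
\begin{proof}
Let $\mu_0,\dots,\mu_r$ be a solution. Put $p_j=2-\mu_j$ for $j\le r$, and let $p_{r+1}$ equal $2$ on sources and $0$ on stores. Then $p_j\le p_{j-1}+1$ for all $j\in[1,r+1]$. Let $B_j$ consist of:
\begin{itemize}
\item the middle vertex of $P^1$;
\item the block $A_0$, if $j\le r$;
\item for each cell $c$, the blocks whose position in the list $(A,X,A')$ lies in $[p_j(c)+1,\,p_{j-1}(c)+1]$.
\end{itemize}
A cell $c$ contributes $1+p_{j-1}(c)-p_j(c)$ blocks, and $X$ is one of them exactly when $p_j(c)\le1\le p_{j-1}(c)$. For $j\le r$, (E1) and (E3) give $|B_j|\le1+|A_0|+M\nu+2\eta=b$. By (E1), $\sum_c v(c)(p_r(c)-p_{r+1}(c))=\theta$, so $|B_{r+1}|\le1+M(\nu+\theta)+s\eta\le b$.

Let $Z$ consist of $w_1,\dots,w_m$ and all vertices of all corridors. Obtain $K$ from $C\cup D$ by removing a vertex of $D$. Similarly, obtain $K'$ from $C\cup D'$ by removing a vertex of $D'$, and $T_i^-$ from $T_i$ by removing a vertex of $L_i'$. Define sequences of shots by
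\begin{align*}
\Sigma_0&=(Z,\ K,\ K,\ C\cup B_1,\ \dots,\ C\cup B_{r+1},\ K',\ K',\ Z),\\
\Sigma_i&=(Z,\ T_i^-,\ T_i^-,\ \Sigma_{i-1},\ L_i,\ L_i,\ \Sigma_{i-1}),
\end{align*}
with the convention that $w_{i+1},\dots,w_m$ are also shot in every round of $\Sigma_i$. Each round uses at most $k$ hunters, and each $\Sigma_i$ starts and ends with $Z$. The vertices $w_{i+1},\dots,w_m$ are the only outside neighbours of $G_i$. So the rabbit cannot enter $G_i$ after the first round of $\Sigma_i$ and before its end.

\begin{claim}\label{cl:guard}
Let $j>i$. If $L_j'$ has no survivor in the first round of $\Sigma_i$, then it has none in any round of $\Sigma_i$.
\end{claim}
\begin{proofclaim}
Each shot at $Z$ empties $P^j$. To reach $L_j'$, the rabbit would have to enter $P^j$ from $L_j$ and survive at $u_j'$, between two successive shots at $Z$. If these are separated by two rounds, this is impossible, because $u_j$ and $u_j'$ are not adjacent. Otherwise they are the ends of a copy of $\Sigma_0$.

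During the two shots at $K$, the rabbit can only reach $u_j$ and its neighbours. In $P^1$, it is then stopped by the middle vertex until the two shots at $K'$, which leave it too little time. In $P^2$, it is stopped by $A_0$ until the last three rounds before $Z$, and it gets no further than $W'$.

Consider the corridor of a cell $c$. By induction on $t$, after the shot at $C\cup B_t$ the rabbit can only occupy $W$, the first $p_t(c)$ blocks of $(A,X,A')$ and, for a source, the vertex $u$. The base case $t=0$ is the second shot at $K$. During the two shots at $K'$, the rabbit then gets no further than $W'$ for a source, and no further than $X$ for a store. It never reaches $u'$.
\end{proofclaim}

We prove by induction on $i$ that $\Sigma_i$ leaves no survivor in $G_i$, wherever the rabbit starts. For $i=0$, the two shots at $K$ clear $C\cup D$, because the omitted vertex has no surviving neighbour after the first of them. The set $C$ remains shot, and the two shots at $K'$ clear $C\cup D'$.

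Let $i\ge1$. In the same way, the two shots at $T_i^-$ clear $T_i$, so $L_i'$ has no survivor in the following round. By induction and Claim~\ref{cl:guard}, after the first copy of $\Sigma_{i-1}$ all survivors of $G_i$ lie in $L_i$. After the first shot at $L_i$, they lie in $\{u_i,w_i\}$. These two vertices are not adjacent. So after the second shot at $L_i$, the survivors lie in $G_{i-1}$ or among the neighbours of $u_i$ in $P^i$. None of them is adjacent to $L_i\cup L_i'$. After the next shot, at $Z$, they all lie in $G_{i-1}$, and the second copy of $\Sigma_{i-1}$ removes them while $w_i$ is shot. Thus $\Sigma_m$ is winning.
\end{proof}

\subsection{From a winning strategy to exchanges}

\begin{lemma}\label{lem:lower}
If $h(G)\le k$, then the instance of \textsc{Exchange} is positive.
\end{lemma}
\begin{proof}
Fix a $k$-run of $G$. For $i=m,m-1,\dots,1$, apply Lemma~\ref{lem:level} to the current $k_i$-run of $G_i$, with $I=V(G_{i-1})$, $L=L_i$, $T=T_i$, $w=w_i$ and $u=u_i$. Let $\Pi_i$ be the interval given by its last sentence. As $w_i$ is shot throughout $\Pi_i$, the restriction to $G_{i-1}$ and $\Pi_i$ is a $k_{i-1}$-run, with which we continue. We get $\Pi_1\subseteq\Pi_2\subseteq\dots\subseteq\Pi_m$. In each round of $\Pi_1$, all of $w_1,\dots,w_m$ are shot, and $G_1$ has both a red and a blue vertex. In particular, $\Pi_1$ contains neither end of $\Pi_2$.

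\begin{claim}\label{cl:core}
There are rounds $e,f\in\Pi_1$ with $f\ge e+3$ such that the total number of shots in the corridors is $0$ in rounds $e$ and $f$, at most $1$ in rounds $e+1$ and $f-1$, and at most $b+2$ in every round of $[e,f]$.
\end{claim}
\begin{proofclaim}
In the $k_0$-run of $G_0$, take a window $[\alpha,\beta]$ of $V(G_0)$. Inside it, take a window of $C\cup D$ and a window of $C\cup D'$. By Lemma~\ref{lem:clique}, at most one vertex of $D'$ is shot in a round of the former, and at least $b-1\ge2$ are shot in a round of the latter. So the two windows are disjoint. Let $e$ be the first round of the earlier one, and let $f$ be the last round of the later one. Lemma~\ref{lem:clique} gives the bounds for $e$, $e+1$, $f-1$ and $f$.

Let $\alpha<t<\beta$. Two red vertices of $C$ in round $t$ would make $V(G_0)$ hot in round $t+1$, and two blue ones would make it cold in round $t-1$. So at least $|C|-2$ vertices of $C$ are shot, which leaves at most $b+2$ hunters for the corridors.
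\end{proofclaim}

For $i\ge2$, the rounds $e-1$ and $f+1$ belong to $\Pi_i$. Hence one of the cliques $L_i\cup\{u_i\}$ and $L_i'\cup\{u_i'\}$ has a red vertex in round $e-1$, and the other has a blue vertex in round $f+1$. We may assume that the red one is $L_i\cup\{u_i\}$. For $i=2$, we achieve this by reversing the whole run if necessary. For $i\ge3$, we exchange primed and unprimed names, which is an automorphism of the graph induced by $L_i\cup V(P^i)\cup L_i'$.

Let $U$ be the set of neighbours of $u_i$ in $P^i$. If a vertex of $L_i$ is red in round $e-1$, then $u_i$ is red in round $e$. If $u_i$ is red in round $e-1$, then all of $U$ is red in round $e$. In both cases, $U$ is hot in round $e+1$, and at most one of its vertices is shot. So the block $W\subseteq U$ has at least two red vertices in round $e+1$. Two red vertices make $W$ hot in the next round, and $|W|=b+4$. Thus $W$ has at least two red vertices throughout $[e+1,f-1]$. By reversal, $W'$ has at least two blue vertices throughout the same interval.

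In $P^2$, the block $W''$ is therefore cold, and so has a blue vertex, throughout $[e+1,f-2]$. It follows that $A_0$ is both hot and cold, and thus entirely shot, in every round of $[e+2,f-3]$.

In the corridor of a cell $c$, the block $A'$ is cold throughout $[e+1,f-2]$. For $t$ in this interval, let $p_t(c)$ be the number of blocks among $A$ and $X$ that have a red vertex in round $t$. For a store, $U$ contains $A\setminus\{u\}$ and $X$, so both have red vertices in round $e+1$. By reversal, $X$ has two blue vertices in round $f-1$, which makes $A$ and $X$ cold in round $f-2$. Therefore
\begin{equation}\label{eq:ends}
p_{e+1}(c)=2\quad\text{and}\quad p_{f-2}(c)=0\qquad\text{for every store }c.
\end{equation}
In particular, the interval $J=[e+2,f-2]$ is not empty.

We now count the shots in a round $t\in J$. A block among $A,X,A'$ is \emph{threatened} if it, or a block joined to it, has a red vertex in round $t-1$. It is \emph{paid} if it is threatened and cold in round $t$. A threatened block has at most one blue vertex in round $t$, so a paid block has at most one unshot vertex. The block $A$ is always threatened. So is $X$ if $A$ has a red vertex in round $t-1$, and all three blocks are threatened if $X$ has one. The number $n_t(c)$ of paid blocks of $c$ thus satisfies
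\begin{equation}\label{eq:paid}
n_t(c)\ge1+p_{t-1}(c)-p_t(c).
\end{equation}
This inequality is strict if, in round $t-1$, the block $X$ has a red vertex and $A$ does not.

Let $y_t=\sum_cv(c)n_t(c)$, and let $x_t$ be the number of cells whose block $X$ is paid. At least $My_t+\eta x_t-3s$ vertices are shot in the corridors of the cells. For $t\le f-3$, Claim~\ref{cl:core} gives
\begin{equation}\label{eq:budget}
My_t+\eta x_t\le b+2-|A_0|+3s<M\nu+3\eta,
\end{equation}
and so $y_t\le\nu$. For the last round, $My_{f-2}\le b+2+3s<M(\nu+\theta+1)$, and so $y_{f-2}\le\nu+\theta$. Together with~\eqref{eq:ends} and~\eqref{eq:paid}, this yields
\[
|J|\nu+\theta\ \ge\ \sum_{t\in J}y_t\ \ge\ |J|\nu+\sum_cv(c)\bigl(p_{e+1}(c)-p_{f-2}(c)\bigr)\ \ge\ |J|\nu+\theta .
\]
Equality holds everywhere. So~\eqref{eq:paid} is always an equality, $y_t=\nu$ for $t\le f-3$, and every source has $p_{e+1}(c)=0$ and $p_{f-2}(c)=2$.

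Let us check that the functions $\mu_t=2-p_t$, for $t\in[e+1,f-3]$, solve the instance. The first one is the initial load function. Equality in~\eqref{eq:paid} and $y_t=\nu$ give (E1). As $n_t(c)\ge0$, we also get $p_t\le p_{t-1}+1$ for all $t\in J$. This gives (E2), and shows that $\mu_{f-3}(c)\le1$ for every source $c$.

Finally, let $t\in[e+2,f-3]$ and suppose that $p_t(c)\le1\le p_{t-1}(c)$. Then $X$ is threatened in round $t$. If $X$ had a red vertex in round $t$, then $A$ would not, and~\eqref{eq:paid} would be strict in round $t+1$. So $X$ is paid. Since~\eqref{eq:budget} and $y_t=\nu$ give $x_t\le2$, condition (E3) holds.
\end{proof}

The same construction shows how much time it can take to save one hunter.

\begin{corollary}
For every $m\ge1$, there is an interval graph $G$ on $O(m^2)$ vertices with $h(G)=\omega(G)-1$ in which every winning strategy for $h(G)$ hunters has at least $2^m$ rounds.
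\end{corollary}
\begin{proof}
Build $G_m$ with $b=3$ and with $m$ corridors that are all paths on five vertices. The strategy of Lemma~\ref{lem:upper} wins with $\Sigma_0=(Z,K,K,K',K',Z)$, because four rounds are too few to enter such a path and reach its other end. By Lemma~\ref{lem:level}, each $k_i$-run of $G_i$ contains two $k_{i-1}$-runs of $G_{i-1}$ on disjoint intervals.
\end{proof}

\section{Hunter number of other graph classes}\label{sec:classes}

\subsection{Cographs}

Cographs are the graphs built from single vertices by disjoint unions and joins. They are also the $P_4$-free graphs. Their monotone hunter number can be computed in linear time~\cite{DFGN}.

We use the following scheduling problem. Each of $n$ jobs has a positive processing time $p_j$, a due date $d_j$ and a deadline $\bar d_j$, all integers. In an ordering of the jobs, the completion time $C_j$ is the total processing time of job $j$ and of the jobs before it. Given an integer $y\le n$, is there an ordering with $C_j\le\bar d_j$ for every job, and $C_j>d_j$ for at most $y$ jobs? Yuan~\cite{Yuan} proved that this is \NP-hard even when the numbers are written in unary.

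\begin{theorem}\label{thm:cographs}
Given a cograph $G$ and an integer $k$, it is \NP-hard to decide whether $h(G)\le k$.
\end{theorem}
\begin{proof}
Let $P=\sum_jp_j$. We may assume that $0\le d_j\le\bar d_j\le P$. Put $\Lambda=(y+1)P+1$ and $\Gamma=P+n(\Lambda+1)+y\Lambda$. Create a block $Q$ of weight $\Gamma$. For each job $j$, create:
\begin{itemize}
\item a block $B_j$ of weight $p_j$ and a block $H_j$ of weight $\Lambda+1$;
\item one \emph{light} block of weight $\Lambda-d_j$, and $y+1$ light blocks of weight $\Lambda-\bar d_j$.
\end{itemize}
Any $y+1$ light blocks have total weight greater than $y\Lambda$. Let $z$ be the number of blocks, and put $M=z+3$. Turn each block into a clique whose size is $M$ times its weight, and join $B_j$ to all other blocks of job $j$. Let $A$ be the resulting vertex set, and put $k=|A|$. Add a clique $U$ of size $k-M\Gamma\ge3$ and an independent set $I$ of size $M(\Gamma-\Lambda)$, and join $U\cup I$ to $A$. The resulting graph $G$ is a cograph of polynomial size. Shooting $U$ leaves $M\Gamma$ hunters, and shooting $U\cup I$ leaves $M\Lambda$ hunters.

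\smallskip
\noindent{\bf From an ordering to a strategy.}
First shoot $A$, so that the rabbit is not in $I$ in the second round. In that round, shoot $U$, all blocks $B_j$ and $H_j$, and the block of weight $\Lambda-d_j$ of each job with $C_j>d_j$. These blocks weigh at most $\Gamma$.

Then treat the jobs from last to first. For each light block of the current job $j$ that has not been shot, spend one round shooting it together with $U\cup I$, with $B_j$, and with the blocks $B_i$ of all jobs before $j$. This is possible because the weight of the light block is at most $\Lambda-C_j$. Afterwards, all survivors lie in $Q$. Shooting $U\cup Q$ leaves survivors only in $I$, and shooting $A$ wins.

\smallskip
\noindent{\bf From a strategy to an ordering.}
Take a $k$-run, and extend it by an all-red round at the start and an all-blue round at the end. Let $\beta+1$ be the first round in which $U$ has at least two blue vertices. Let $\alpha-1$ be the last earlier round in which $U$ has at least two red vertices. As $U$ is a clique, $\alpha\le\beta$. The set $A$ is hot in round $\alpha$ and cold in round $\beta$. In each round of $[\alpha,\beta]$, at least $|U|-2$ vertices of $U$ are shot, and so at most $M\Gamma+2<|A|$ vertices of $A$ are shot. Hence $A$ has a window $[e,f]\subseteq[\alpha,\beta]$. For $e<t<f$, the set $A$ has a red vertex in round $t-1$ and a blue vertex in round $t+1$, so all of $U\cup I$ is shot in round $t$.

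Consider only the rounds of $[e,f]$. A block is \emph{hit} in a round if at most one of its vertices is not shot. By the choice of $M$, the hit blocks weigh at most $\Gamma$ in rounds $e$ and $f$, and at most $\Lambda$ in the other rounds. A block that is cold in round $t$ is hit in that round if $t=e$, or if it or a block joined to it has a red vertex in round $t-1$. In particular, every block is hit at some time, and a block with a red vertex is hit at a later time.

The block $Q$ can only be hit in round $e$ or $f$. By reversal, assume that it is hit in round $f$. Then no other block is hit in round $f$. So each $H_j$ is hit in round $e$ and never again, and is therefore always cold. This implies that $B_j$ is always cold, and that it is hit in round $e$. The light blocks hit in round $e$ thus weigh at most $y\Lambda$, and there are at most $y$ of them.

Let $t_j$ be the first round in which all light blocks of job $j$ are cold. Then $B_j$ is hit in every round of $[e,t_j]$. Order the jobs by non-increasing $t_j$. A light block of job $j$ that is not hit in round $e$ is hit in some round $t\le t_j$ with $e<t<f$. In that round, every $B_i$ with $t_i\ge t_j$ is also hit, so the light block weighs at most $\Lambda-C_j$. This applies to at least one block of weight $\Lambda-\bar d_j$ of every job, and to the block of weight $\Lambda-d_j$ of all but at most $y$ jobs. The ordering is as required.
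\end{proof}

\subsection{A dichotomy for $H$-free graphs}

A pair $(x,y)$ of positive integers \emph{fits} in a graph if there are vertex sets $R$ and $B$, not necessarily disjoint, with $|R|=x$, $|B|=y$ and $N(R)\cap B=\emptyset$. Note that $(x,y)$ fits if and only if $(y,x)$ does. The next lemma says that the isoperimetric lower bound of Bolkema and Groothuis~\cite{BG} is exact for certain joins.

\begin{lemma}\label{lem:join}
Let $G$ be the join of two copies of each of the graphs $F_1,\dots,F_r$, and let $c\ge1$. Then $h(G)\le|V(G)|-c$ if and only if every pair of positive integers with sum $c+1$ fits in some $F_i$.
\end{lemma}
\begin{proof}
Take a run whose red and blue sets satisfy $|R_t|+|B_t|\ge c$ in every round, and let $x+y=c+1$. The first red set has at least $c\ge x$ vertices and the last one is empty. So $|R_t|\ge x>|R_{t+1}|$ for some $t$, and then $|B_{t+1}|\ge y$. The non-empty sets $R_t$ and $B_{t+1}$ have no edge between them, so they lie in the same factor of the join.

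Conversely, for each $t\in[1,c]$, choose sets $R_t$ and $B_{t+1}$ witnessing that $(c+1-t,t)$ fits. Use a first copy when $t$ is odd, and a second copy when $t$ is even. Put $B_1=R_{c+1}=\emptyset$. Then $R_t$ and $B_t$ are disjoint and have total size $c$, which defines a run.
\end{proof}

\begin{proposition}\label{prop:dense}
Computing $h$ is \NP-hard on co-bipartite graphs and on $2K_2$-free graphs.
\end{proposition}
\begin{proof}
Given a bipartite graph $\Phi$ and an integer $s\ge3$, it is \NP-complete to decide whether $\Phi$ contains $K_{s,s}$~\cite[Problem GT24]{GJ}.

For the first class, apply Lemma~\ref{lem:join} with $c=2s-1$ to the complement of $\Phi$ and the complements of $K_{x,2s-x}$ for $1\le x<s$. The join is co-bipartite, and every pair with sum $2s$ other than $(s,s)$ fits. Sets $R$ and $B$ witnessing $(s,s)$ in a co-bipartite graph are disjoint. Indeed, if $z\in R\cap B$, then $(R\cup B)\setminus\{z\}$ is a clique, and it contains an edge between $R$ and $B$. So $(s,s)$ fits in a factor exactly when the complement of that factor contains $K_{s,s}$. This happens for some factor if and only if $\Phi$ contains $K_{s,s}$.

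For the second class, let $I$ and $Q$ be the parts of $\Phi$, let $a=|I|\ge1$, and put $c=a+2s-1$. Let $F_s$ be the split graph with clique $Q$ and independent set $I$, whose edges between $I$ and $Q$ are the non-edges of $\Phi$. For positive $x\le y$ with $x+y=c+1$ and $x\ne s$, let $F_x$ consist of $x$ isolated vertices and a clique of size $y-x$. The pair $(x,y)$ fits in $F_x$. It remains to consider $(s,a+s)$.

If $B$ contains two vertices of a clique, then $R$ avoids that clique. Hence $(s,a+s)$ does not fit in $F_x$ for $x<s$. It does not fit for $x>s$ either, since $F_x$ then has fewer than $a+s$ vertices. In $F_s$, the set $B$ must contain at least $s$ vertices of $Q$, so $R\subseteq I$, and $\Phi$ contains $K_{s,s}$. Conversely, if $R\subseteq I$ and $Q'\subseteq Q$ form a $K_{s,s}$ in $\Phi$, then $R$ and $I\cup Q'$ witness $(s,a+s)$. Lemma~\ref{lem:join} concludes the reduction, as a join of split graphs is $2K_2$-free.
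\end{proof}

\begin{theorem}\label{thm:dichotomy}
If $H$ is an induced subgraph of $P_3$ or of its complement, then $h$ can be computed in polynomial time on $H$-free graphs. For every other graph $H$, computing $h$ on $H$-free graphs is \NP-hard.
\end{theorem}
\begin{proof}
In the first case, each component of an $H$-free graph is complete multipartite. Shooting twice all vertices outside a largest part clears it, so its hunter number is its minimum degree.

Any other graph $H$ has an induced $K_3$, $3K_1$, $2K_2$, $P_4$ or $C_4$, because the last three are the only graphs on four vertices that avoid the first two. The $H$-free graphs then include, respectively, all bipartite graphs, co-bipartite graphs, $2K_2$-free graphs, cographs or interval graphs. The first class is covered by~\cite{BGM}. The others are covered by Proposition~\ref{prop:dense} and Theorems~\ref{thm:cographs} and~\ref{thm:interval}.
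\end{proof}

\section{A polynomial kernel by vertex cover}\label{sec:kernel}

The kernel of~\cite{DFGN} keeps $k+1$ vertices for each subset of a vertex cover. Since the rabbit passes through a vertex using only two edges, it is enough to consider pairs. Marking rules of this kind are standard for this parameter; see, e.g.,~\cite{FJP}.

\begin{theorem}\label{thm:kernel}
For connected graphs $G$, the problems of deciding whether $h(G)\le k$ and whether $mh(G)\le k$ admit kernels with $O(vc(G)^3)$ vertices.
\end{theorem}
\begin{proof}
A maximal matching gives a vertex cover $U$ with $|U|\le2\,vc(G)$. If $k\ge|U|$, then shooting $U$ twice is a monotone winning strategy. Assume that $k<|U|$. For all $x,y\in U$, possibly equal, mark $k+1$ common neighbours of $x$ and $y$ outside $U$, or all of them if there are fewer. Let $G'$ be induced by $U$ and the marked vertices. It is connected and has $O(|U|^3)$ vertices, and $h(G')\le h(G)$ and $mh(G')\le mh(G)$.

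Take a winning strategy for $k$ hunters in $G'$, and play it in $G$. Consider a rabbit walk that avoids the shots of the first $t$ rounds. Whenever the walk visits a vertex outside $G'$, the previous and next vertices, where they exist, lie in $U$. They have $k+1$ marked common neighbours, and one of these is not shot in that round. Using it instead, we get a walk in $G'$ that also avoids the shots and keeps all visits to $G'$ unchanged. So the strategy wins in $G$, and its survivors within $V(G')$ are the same in both graphs. Only vertices of $G'$ are shot, so a strategy that is monotone in $G'$ is also monotone in $G$.
\end{proof}

\section{Some Future Directions}\label{sec:future}

Interval graphs separate the two versions of the game sharply. The numbers $h$ and $mh$ differ by at most one, and $mh$ can be read off the maximum cliques, yet deciding whether they are equal is \PSPACE-complete. Our construction relies on nested intervals and on large cliques. It would be interesting to determine the complexity on proper interval graphs, and to know whether the problem on interval graphs is fixed-parameter tractable with respect to the clique number. Our arguments do not address trees or a fixed number of hunters.

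For cographs we have proved only \NP-hardness, and we do not know whether the problem belongs to \NP. More generally, one may ask for which graphs $H$ the problem on $H$-free graphs is \PSPACE-complete. By Theorem~\ref{thm:interval} and~\cite{BM}, this is the case whenever $H$ contains a cycle. Finally, can the cubic bound of Theorem~\ref{thm:kernel} be improved?

\end{document}
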